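# Edge-disjoint symmetric chain decompositions of large hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In their work on Gray codes, Gregor, Jäger, Mütze, Sawada and Wille constructed four pairwise edge-disjoint symmetric chain decompositions of the $n$-dimensional hypercube, and they conjectured that there are $\lfloor n/2\rfloor+1$, which would be best possible. The best bound known for all large $n$ was five. We prove the conjecture for all sufficiently large $n$. The proof combines edge-colorings of bipartite graphs with iterated rounding and the solution of the Kadison–Singer problem.

## 1. Introduction

The *$n$-cube* $Q_n$ is the graph on all subsets of $[n]$ in which two sets are adjacent if they differ in one element. Its *$k$th level* $L_k$ consists of the sets of size $k$. A *symmetric chain* is a path that visits the levels $k,k+1,\dots,n-k$ once each, for some $k$. A *symmetric chain decomposition*, or SCD, is a partition of the vertex set into such paths. SCDs exist in every dimension [6].

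Gregor, Jäger, Mütze, Sawada and Wille [8] came to SCDs while generalizing the middle levels theorem [13]. They proved that the middle four levels of an odd-dimensional cube have a Hamilton cycle. They also observed that two edge-disjoint SCDs yield a cycle factor in any even number of middle levels. The Hamiltonicity problem has since been solved completely by Gregor, Mička and Mütze [9]. The second main problem of [8] has remained open.

**Conjecture S** ([8]). *The $n$-cube has $\lfloor n/2\rfloor+1$ pairwise edge-disjoint SCDs.*

No more are possible: a vertex in level $\lceil n/2\rceil-1$ has $\lfloor n/2\rfloor+1$ upward edges, and every SCD uses one of them. Four edge-disjoint SCDs were constructed in [8] for $n\ge12$. Däubel, Jäger, Mütze and Scheucher [7] found five for $n\ge 90$, and six when $11$ divides $n$. To our knowledge, no lower bound tending to infinity was known.

### 1.1. Our results

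**Theorem 1.** *For all sufficiently large $n$, the $n$-cube has $\lfloor n/2\rfloor+1$ pairwise edge-disjoint SCDs.*

The proof is probabilistic and requires $n$ to be very large, so it does not settle Conjecture S in the finitely many remaining dimensions.

### 1.2. Related work

Two chain decompositions are *orthogonal* if no chain of the first shares two vertices with a chain of the second. Shearer and Kleitman [15] conjectured that there are $\lfloor n/2\rfloor+1$ pairwise orthogonal decompositions into the minimum number of chains, and they found two. For large $n$, Spink [16] found three and Däubel et al. [7] found four. Our decompositions need not be orthogonal. Pikhurko [14] partitioned the edges of $Q_n$ into symmetric chains, without grouping them into SCDs, and Tomon [17] estimated the number of SCDs.

### 1.3. Proof ideas

We regard the decompositions as $m:=\lfloor n/2\rfloor+1$ colors. The shortest and the longest chains are fixed in advance. All others grow from the middle outwards, as in the classical argument for one SCD [10]. In each step we must color the edges between two levels so that each color covers a prescribed vertex set.

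We treat many colors at once: by König's theorem, a $\beta$-regular subgraph serves $\beta$ colors. Iterated rounding [3, 4] finds such subgraphs up to a bounded error in each degree. We remove the errors with flows in sparse graphs that were set aside beforehand, in the spirit of the absorbing method. These graphs come from the theorem of Marcus, Spielman and Srivastava [12] by repeated halving, a known technique (see e.g. [5]). To decide which chains end in a given step, we round along alternating paths that are cut into pieces, an idea of Arora, Frieze and Kaplan [2].

### 1.4. Outline of this paper

Section 2 treats flows between two levels. Section 3 constructs edge-disjoint regular subgraphs, and Section 4 turns them into matchings with prescribed vertex sets. Section 5 proves Theorem 1, and Section 6 lists open problems.

## 2. Preliminaries

Throughout, $n$ is large and $n^{0.999}\le k<n/2$. Let $G=G_k=(V,E)$ be the graph between $A:=L_k$ and $B:=L_{k+1}$. The degree $d(v)$ is $D:=n-k$ on $A$ and $k+1$ on $B$. We put
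$$\lambda:=\frac{k+1}{D}=\frac{|A|}{|B|},\qquad s:=n-2k-1,\qquad\text{so that}\qquad D-m=\lfloor s/2\rfloor .$$
By taking complements, everything also applies to the *mirror image* $G'$ between $A':=L_{n-k}$ and $B':=L_{n-k-1}$. Note that $G$ is edge-transitive.

### 2.1. Flows and random walks

Let $\sigma=1$ on $A$ and $\sigma=-1$ on $B$. A *flow* $f:E\to\mathbb R$ *routes* the function $\partial f(v):=\sigma(v)\sum_{e\ni v}f(e)$. For a subgraph $H$, let $\|\psi\|_H$ be the minimum of $\max_e|f(e)|$ over all flows on $H$ that route $\psi$. If $\psi$ is supported on $V(H)$ and has sum zero, then by the max-flow min-cut theorem this is the largest ratio of $|\psi(X)|$ to the number of edges of $H$ leaving $X$.

We often use *integrality*: a $[0,1]$-weighting of a bipartite graph with integer vertex sums is an average of $\{0,1\}$-weightings with the same sums.

Put $P_H\psi(v):=\sum_{uv\in H}\psi(u)/d_H(u)$ and $|\psi|_H:=\max_v|\psi(v)|/d_H(v)$. We omit the subscript if $H=G$. Clearly
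$$|P_H\psi|_H\le|\psi|_H,\qquad \|\psi-P_H\psi\|_H\le2|\psi|_H. \tag{1}$$
If $\psi$ has sum zero, then $\|\psi\|\le 2n|\psi|$. To see this, send each $\psi(v)$ to the stationary distribution along uniformly random shortest paths, and use edge-transitivity. With $R:=900$, such a $\psi$ therefore satisfies
$$\|\psi\|\le 2R|\psi|+2n|P^R\psi|. \tag{2}$$

If $H$ has minimum degree at least $n^{0.9}$ and $t$ is fixed, then
$$\text{a random walk of length $t$ in $H$ ends in a given vertex with probability at most } n^{-t/3}. \tag{3}$$
Indeed, at least $t/2$ steps must decrease the Hamming distance to that vertex, and each of them has at most $t$ choices.

The *smoothed values* of a function $z$ are the numbers $P^R(dz)(v)/d(v)$, that is, the expectations of $z$ after $R$ random steps from $v$. On each level they have the same mean as $z$. A set is *separated* if its vertices have pairwise distance more than $60$. By (3) with $t=29$, a bounded function supported within distance $1$ of a separated set has smoothed values $O(n^{-8})$.

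### 2.2. Probabilistic conventions

We use the Chernoff and bounded differences inequalities and the local lemma [1]. If changing the $i$th of several independent variables changes a quantity by at most $c_i$, then this quantity is within $(\sum c_i^2)^{1/2}\log n$ of its mean with probability $1-n^{-\omega(1)}$.

The phrase *we may assume* refers to bad events of probability $n^{-\omega(1)}$, where each event depends on $n^{O(1)}$ independent variables and each variable affects $n^{O(1)}$ events. By the local lemma, all such events in one experiment can be avoided simultaneously. Two situations recur.

**(S)** Suppose that $z$ is bounded by $n^{10}$, each value depends on at most $n^{10}$ variables, and each variable affects at most $n^{10}$ values. By (3), we may assume that all smoothed values of $z$, and hence its level means, are within $n^{-100}$ of their expectations.

**(C)** Given at most $n^3$ sets of size at least $n^{-3}|V|$, we can greedily pick up to $n^{-90}|V|$ vertices from each so that all picked vertices form a separated set. Indeed, one pick excludes at most $n^{61}$ vertices. We use this to correct the counting errors left by (S). It also works if every set comes with an injection into $G'$ and the images must be separated too.

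### 2.3. Lines and hexagons

A *line* is the set of all upper neighbors, or of all lower neighbors, of a vertex of $Q_n$. The edge $(a,a+i)$ of $G$ lies in the $k(D-1)$ *hexagons*
$$a,\quad a+l,\quad a+l-j,\quad a+i+l-j,\quad a+i-j,\quad a+i\qquad(j\in a,\ l\notin a+i).$$
A *2-path* (a path with two edges) lies in $k$ or $D-1$ hexagons. As the hexagon varies, each of its other three vertices runs through a line, omitting at most two vertices.

Let $\kappa\ge1/k$. We identify sets with their indicator functions.

- A function $z$ is *$\kappa$-sparse* if the average of $|z|$ on every line is at most $\kappa$.
- It is *$\kappa$-balanced* if moreover $\|P(d\,(z-z_X)1_X)\|\le\kappa$ for $X=A,B$, where $z_X$ is the mean of $z$ on $X$.
- An edge set is *$\kappa$-thin* if, for every 2-path, at most a $\kappa$-fraction of the hexagons through it have one of their other four edges in the set. Such a set has degrees at most $\kappa d(v)+1$.

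These parameters are subadditive. A subgraph $H$ is *$\kappa$-rich* if the following hold.

- (R1) Every $v\in V(H)$ has $d_H(v)\ge\kappa d(v)$, and every other $v\in V$ has at least $\kappa d(v)$ neighbors in $V(H)$.
- (R2) For every $e\in E$, at least a $\kappa$-fraction of the hexagons through $e$ have their three edges disjoint from $e$ in $H$.
- (R3) For every 2-path with ends in $V(H)$, at least a $\kappa$-fraction of the hexagons through it have their other four edges in $H$.

*Rich* means $n^{-0.01}$-rich.

**Lemma 2.** *If $H$ is $\kappa$-rich and $\psi$ is supported on $V(H)$, then $\|\psi\|_H=O(\kappa^{-3})\|\psi\|$.*

*Proof.* Let $\psi=\partial f$ with $|f|\le1$. Reroute the flow on each edge evenly around the hexagons in (R2). Using all hexagons would put load at most $5$ on each edge, so the load is at most $5/\kappa$. The three middle edges of each detour lie in $H$.

The first and last edges route $\sum_v\sum_u g(v,u)(1_v-1_u)$, where $u$ ranges over the neighbors of $v$ in $V(H)$, $|g|\le5/\kappa$, and $\sum_ug(v,u)=\psi(v)$. Let $\mu_v$ be the uniform distribution on the neighbors counted in (R1). The term of $v$ equals
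$$\psi(v)(1_v-\mu_v)+\sum_u g(v,u)(\mu_v-1_u).$$
The first summand is zero or is routed on the edges of $H$ at $v$. The second consists of demands of size at most $5/(\kappa^2d(v))$ between the ends of 2-paths with center $v$. We route these evenly as in (R3). By edge-transitivity the load is $O(\kappa^{-3})$. ∎

For an edge $ab$, send $1/(D(k+1))$ units from each neighbor of $a$ to each neighbor of $b$. Use the edge between them if there is one, and otherwise the path opposite to $ab$ in their hexagon. These paths are edge-disjoint and have length at most three. Extending linearly gives an operator $T$ on flows with $\partial T=P\partial$.

**Lemma 3.** *Let $z\ge0$ be $\kappa$-sparse and $F$ be $\kappa$-thin. If $|f(ab)|\le\min\{1,z(a)+z(b)+1_F(ab)\}$ for all edges, then $\|P\partial f\|=O(\kappa)$. Hence $\|\partial f\|\le2|\partial f|+O(\kappa)$.*

*Proof.* The number $D(k+1)Tf(e)$ is a signed sum of values of $f$. There are $O(n)$ terms for the edges meeting $e$, and three for each hexagon through $e$, namely for its edges disjoint from $e$. By sparseness and thinness, the latter terms have average absolute value $O(\kappa)$. ∎

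**Lemma 4.** *(i) A $\kappa$-sparse function whose smoothed values on each level are within $\kappa/n$ of a constant is $O(\kappa)$-balanced.*

*(ii) Let $Z$ be $\kappa$-sparse with $\kappa\le1/4$. Every $z:Z\to[-1,1]$ extends to an $O(\kappa)$-balanced function that has mean zero on both levels and is $O(\kappa)$ outside $Z$.*

*Proof.* Part (i) follows from (2). For (ii), treat each level separately. For every $v\in Z$, distribute $-z(v)$ evenly over the vertices outside $Z$ at distance two from $v$. Each of them receives $O(\kappa)$ in total. Routing $dz$ along these 2-paths puts $O(1)$ on the edges meeting $Z$ and $O(\kappa)$ on all others, so Lemma 3 applies. ∎

## 3. Edge-disjoint regular subgraphs

### 3.1. Fractional matchings in random subgraphs

A pair $(H,y)$ is *good* if

- $H$ is $n^{-0.005}$-rich;
- $y$ is a fractional perfect matching of $H$ whose weights are within a factor $2$ of each other;
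- the numbers of hexagons of $H$ through its edges are at least $n^{1.9}$ and within a factor $2$ of each other.

**Lemma 5.** *Fix $K\ge1$ and $0<\varepsilon\le1$, and let $\kappa$ be small in terms of $K$. Let $p:V\to[0,K]$ have equal means on $A$ and $B$, let $p-1$ be $\kappa$-balanced, and let $F$ be $\kappa$-thin. Let $\omega(v)\in\{0\}\cup[\frac12,1]$ be independent, with*
$$\mathbb E\,\omega(v)=\alpha\,p(v)\,d(v)/D,\qquad \alpha\lambda\ge n^{-0.001}.$$
*Keep each edge outside $F$ independently with probability $\varepsilon$, and let $H$ be the graph of kept edges on the support of $\omega$. We may assume that the following hold, even after altering $\omega$ on any separated set.*

*(i) $H$ is $\frac1{50}(\varepsilon\alpha\lambda)^4$-rich.*

*(ii) If $\omega(A)=\omega(B)$, then $H$ has edge weights $y$ with vertex sums $\omega$ and*
$$y(ab)=(1+O_K(\kappa)+o(1))\,\frac{\omega(a)\omega(b)}{\varepsilon\alpha(k+1)}.$$
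*If in addition $\omega$ is $\{0,1\}$-valued, then $(H,y)$ is good.*

*Proof.* We first find $w:E\to\mathbb R$, zero on $F$ and $1+O_K(\kappa)$ elsewhere, such that
$$\sum_{u\sim v}p(u)w(uv)=d(v)\quad\text{for all }v. \tag{4}$$
Write $z=p-1$ and $(p\otimes p)(ab)=p(a)p(b)$. For $w=1-1_F$, the defect $\sigma dp-\partial((p\otimes p)w)$ equals
$$P(\sigma dz)-\partial(z\otimes z)+\partial((p\otimes p)1_F).$$
The first term has norm $O(\kappa)$, as $z$ is balanced with equal means. The others have norm $O_K(\kappa)$ by Lemma 3.

The set $Z=\{p<1/2\}$ is $2\kappa$-sparse. At each $v\in Z$, we achieve (4) by multiplying $w$ on the edges from $v$ to $V\setminus Z$ by $1+O_K(\kappa)$. The new defect vanishes on $Z$ and has norm $O_K(\kappa)$. By Lemma 2 we can route it in the $\frac12$-rich graph $G-Z-F$, on which $p\otimes p\ge1/4$. This gives (4).

Each variable changes a fraction counted in (R1)–(R3) by $O(1/k)$, and these changes sum to $O(1)$. So we may assume that all these fractions are within $n^{-0.4}$ of their expectations. This gives (i), as each vertex outside $Z$ is present with probability at least $\alpha\lambda/2$. Likewise, every edge of $H$ lies in $(1+O_K(\kappa)+o(1))\varepsilon^5\alpha^4\lambda^2kD$ hexagons of $H$ if $\omega$ is $\{0,1\}$-valued. An alteration changes each fraction by $O(1/k)$.

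Put $y_0(ab)=\omega(a)\omega(b)w(ab)/(\varepsilon\alpha(k+1))$ on $H$, and $\psi=\sigma\omega-\partial y_0$. By (4), $\psi(v)$ has mean zero for every fixed value of $\omega(v)$. By concentration and (S), we may assume that $|\psi(v)|\le n^{-0.4}$ for all $v$ and $|P^R\psi|=O(n^{-8})$, also after an alteration. If $\omega(A)=\omega(B)$, then (2) and Lemma 2 give $\|\psi\|_H=o(1/n)$. Adding the corresponding flow to $y_0$ proves (ii). ∎

### 3.2. Sparsifiers and rounding

We use the following theorem of Marcus, Spielman and Srivastava [12]. *If $v_i$ are independent, finitely supported random vectors with $\sum\mathbb E\,v_iv_i^*=I$ and $\mathbb E\|v_i\|_2^2\le\delta$, then $\sum v_iv_i^*\preceq(1+\sqrt\delta)^2I$ with positive probability.*

**Lemma 6.** *There is a constant $C_0$ with the following property. Let $H_i$ be rich graphs with minimum degrees $\Delta_i$, and let $w_i\ge C_0/\Delta_i$ satisfy $\sum_{i:\,e\in H_i}w_i\le1/2$ for all $e$. Then there are edge-disjoint spanning subgraphs $\Sigma_i\subseteq H_i$, called sparsifiers, such that for all $\psi$*
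$$\tfrac12\|\psi\|_{H_i}\le w_i\|\psi\|_{\Sigma_i}\le2\|\psi\|_{H_i}.$$

*Proof.* We first show that every edge $uv$ of $H_i$ has effective resistance $O(1/\Delta_i)$. Apply $R$ steps of the random walk to $1_u-1_v$. Each step is a flow of energy $O(1/\Delta_i)$, and by (3) the remaining demand has squared Euclidean norm $O(n^{-300})$. By Lemma 2 and the bound $\|\psi\|\le2n|\psi|$, the graph $H_i$ has edge expansion at least $1/n$. By Cheeger's inequality, its Laplacian $\mathcal L(H_i)$ has spectral gap $\Omega(n^{-3})$. So routing the remaining demand takes negligible energy.

Give every edge $2^j$ slots, with $j$ large. If the edge is in $H_i$, label $\lceil w_i2^j\rceil$ of its slots with $i$. Let $M_j$ be the direct sum over $i$ of the Laplacians formed by the slots labeled $i$, each with weight $2^{-j}$. We repeatedly halve the number of slots of every edge, keeping $M_j$ within a factor $2$ of $\bigoplus w_i\mathcal L(H_i)$.

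Normalize $M_j$ to be the identity on its range. The slots become vectors $u$ with $\sum uu^*=I$ and $\|u\|_2^2\le\delta_j=O(2^{-j}/C_0)$, where unlabeled slots are zero. Pair up the slots of each edge. For each pair $u,u'$, choose uniformly one of the four vectors $\sqrt2(u,\pm u')$ and $\sqrt2(u',\pm u)$.

Apply the theorem and consider the two diagonal blocks. We obtain two complementary selections of one slot per pair, both with $2\sum uu^*\preceq(1+2\sqrt{\delta_j})^2I$. The two sums add up to $2I$, so either selection gives an $M_{j-1}$ within a factor $1+O(\sqrt{\delta_j})$ of $M_j$. For large $C_0$, the product of all these factors is close to $1$. At $j=0$ the labels define the graphs $\Sigma_i$, and comparing cuts proves the claim. ∎

We also use a theorem of Bansal [3]. An iterated rounding procedure moves $x\in[0,1]^N$ to $X\in\{0,1\}^N$. In each step it freezes the integral coordinates and preserves some linear constraints. *If there are always at most $(1-\delta)$ times as many constraints as fractional coordinates, then the procedure can be randomized so that $\mathbb EX=x$ and, for all $a\in\mathbb R^N$ and $t>0$,*
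$$\Pr\big(a\cdot(X-x)\ge t\big)\le\exp\Big(-\frac{\delta t^2}{40(\sum a_i^2+t\max|a_i|/3)}\Big).$$

**Lemma 7.** *Consider at most $n^2$ rich graphs $H_i$ with minimum degrees $\Delta_i$. Let $x_i\ge0$ be weights on the edges of $G[V(H_i)]$ with $\sum_ix_i\le1$. Then there are disjoint sets $X_i\subseteq\operatorname{supp}x_i$ that cover all edges with $\sum_ix_i(e)=1$ and satisfy $\|\partial(x_i-1_{X_i})\|_{H_i}=O(1/\Delta_i)$.*

*Proof.* Add a slack variable for each edge, so that its variables sum to $1$, and preserve these sums. Preserve the sum of $x_i$ at a vertex as long as it contains at least eight fractional variables. With $N'$ fractional variables, there are at most $N'/2+N'/4$ nontrivial constraints, so Bansal's theorem applies.

All values of $\psi_i=\partial(x_i-1_{X_i})$ are less than $8$ in absolute value. Each value of $P_{H_i}^R\psi_i$ is a linear form in the rounding errors. Its coefficients are at most $n^{-300}$ by (3), and their absolute sum is at most $n^2$ by reversibility. By a union bound, all these values are at most $n^{-100}$ in absolute value for some outcome. Now route $\psi_i-P^R_{H_i}\psi_i$ by (1), and the negligible remainder by (2) and Lemma 2. ∎

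**Lemma 8.** *For every $\varepsilon>0$ there is an integer $K$ with the following property. Consider at most $n^2$ good pairs $(H_i,y_i)$ and positive integers $\beta_i$ such that $\sum_i(\beta_i+K)y_i(e)\le1-\varepsilon$ for all $e$. Then the graphs $H_i$ have edge-disjoint $\beta_i$-regular spanning subgraphs.*

*Proof.* Choose constants $\varepsilon\gg\eta\gg1/N\gg1/K$. Let $\Delta_i$ be the minimum degree of $H_i$, so $y_i=\Theta(1/\Delta_i)$. Reserve each edge of $G$ with probability $\eta$. This splits $H_i$ into an unreserved part $H_i'$ and a reserved part $H_i''$.

We may assume that both parts are rich, with minimum degrees at least $\Delta_i/2$ and $\eta\Delta_i/2$. We may also assume that, among the hexagons of $H_i$ through any of its edges, at most a $6\eta$-fraction contain another reserved edge, and at least an $\eta^5/2$-fraction have all other edges reserved. Rerouting around hexagons gives
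$$\|\psi\|_{H_i'}=O(1)\|\psi\|_{H_i},\qquad\|\psi\|_{H_i''}=O(\eta^{-5})\|\psi\|_{H_i}.$$
It also turns $y_i$ into a fractional perfect matching $y_i'=(1+O(\eta))y_i$ of $H_i'$.

Take sparsifiers $\Sigma_i\subseteq H_i''$ with $w_i=N/\Delta_i$. There is a flow $f_i=O(N/\Delta_i)$ on $H_i'$ with $\partial f_i=\frac12\partial1_{\Sigma_i}$. The weights $x_i=(\beta_i+K)y_i'-f_i$ are nonnegative and sum to at most $1$. Round them by Lemma 7.

The error has $\Sigma_i$-norm $O(\eta^{-5}/N)\le1/2$. Hence some $[0,1]$-weighting of $\Sigma_i$ completes $X_i$ to degree $\beta_i+K$ at every vertex. By integrality, so does a subgraph of $\Sigma_i$. König's theorem lets us discard $K$ perfect matchings. ∎

## 4. Matchings with prescribed vertex sets

### 4.1. Levels near the middle

**Proposition 9.** *There is a constant $\kappa>0$, with $1/\kappa$ an integer, such that the following holds. Let $F\subseteq E$ be $\kappa$-thin. Let $Z_1,\dots,Z_m\subseteq V$ and $\ell:V\to[0,\frac12]\cup\{1\}$ be $\kappa$-balanced. Suppose that*

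*(i) $|A\setminus Z_c|=|B\setminus Z_c|$ for all $c$;*

*(ii) every vertex lies in at most five of any $1/\kappa$ consecutive sets $Z_c$;*

*(iii) $d_{G-F}(v)=|\{c:v\notin Z_c\}|+(D-m)(1-\ell(v))$ for all $v$.*

*Then $G-F$ has edge-disjoint matchings $M_1,\dots,M_m$ such that $M_c$ covers exactly $V\setminus Z_c$.*

*Proof.* Choose constants
$$1\gg\varepsilon\gg\theta\gg1/N_0\gg\dots\gg1/N_{12}\gg1/\beta\gg\kappa .$$
All implicit constants in this proof are absolute. By (i), $\lambda\ge1-\kappa$. Split $[m]$ into $q$ intervals of size $\beta$ or $\beta+1$, called *batches*, where $13$ divides $q$. Split the batches into *groups* of 13 consecutive ones.

*Step 1: Reduction to batches.* For a batch $I$, let $Z_I=\bigcup_{c\in I}Z_c$. Take the function that equals $\theta$ on $A$ and $1-\lambda(1-\theta)$ on $B$. Add a function from Lemma 4(ii) so that the sum $\pi_I$ equals $1$ on $Z_I$. Outside $Z_I$ we have $\pi_I=\theta+O(\beta\kappa)$.

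Choose sets $W_I\supseteq Z_I$ with $\Pr(v\in W_I)=\pi_I(v)$, independently for different vertices and groups, such that the sets $W_I\setminus Z_I$ within a group are disjoint. By (ii), a vertex lies in at most six sets $W_I$ of each group. Independently, put each edge outside $F$ into $E_1$, $E_2$ or $E_3$ with probability $\varepsilon$ each, and otherwise into $E_0$.

We apply Lemma 5 to the following data.

| $\omega$ | kept edges | $\alpha$ |
|---|---|---|
| $1-\ell$ (if $D>m$) | $E_1$ | $1$ |
| $1_{W_I\setminus Z_c}$ for $c\in I$ | $E_2$ | $\theta$ |
| $1_{V\setminus W_I}$ | $E_0$ | $1-\theta$ |

In each case $p\le2/\theta$ and $p-1$ is $O(\beta\kappa/\theta)$-balanced. The means agree by (i), (iii) and the choice of $\pi_I$. We may also assume the following:

- every $W_I$ is $2\theta$-sparse;
- every vertex lies in at most $2\theta q$ sets $W_I$, and every edge lies within at most $2\theta^2q$ of them;
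- $E\setminus E_0$ is $O(\varepsilon)$-thin, and $(V,E_3)$ is $\Omega(\varepsilon^4)$-rich.

By (S) and (C), removing a separated set of vertices from the sets $W_I\setminus Z_I$ makes $|A\setminus W_I|=|B\setminus W_I|$. Then $\omega(A)=\omega(B)$ in all three rows.

By the first row and integrality, $E_1$ has a subgraph with degrees $(D-m)(1-\ell)$. We discard it. The weights from the second row sum to $O(\theta/\varepsilon)$ on each edge, so Lemma 8 gives edge-disjoint perfect matchings of all sets $W_I\setminus Z_c$ within $E_2$. We remove these too.

In the remaining subgraph $G^*$ of $G-F$, the degree of $v$ is $\sum_{I:\,v\notin W_I}|I|$. By König's theorem, it suffices to partition $G^*$ into $|I|$-regular graphs on the sets $V\setminus W_I$. Call a vertex or edge *allowed* for $I$ if it avoids $W_I$. Every edge is allowed for some batch of each group, as $6+6<13$.

*Step 2: Links.* Fix a bounded-degree graph $\Lambda$ with edge expansion $\Omega(1)$ whose nodes are the groups. We define graphs called *links*. Every edge of a link gets two *owners*, which are batches for which it is allowed.

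- For each edge $\Gamma\Gamma'$ of $\Lambda$, the *outer link* is $(V,E_3)$. Each edge gets one owner in $\Gamma$ and one in $\Gamma'$.
- For a group $I_1,\dots,I_{13}$ and $1\le j\le12$, the $j$th *inner link* consists of the vertices and the edges of $E_3$ that are allowed for $I_j$ and for some $I_{j'}$ with $j'>j$. The owners of an edge are $I_j$ and such an $I_{j'}$.

All links are $\Omega(\varepsilon^4)$-rich, because the union of the sets $W_I$ of a group is $26\theta$-sparse. There are $O(n/\beta)$ links. So Lemma 6 gives disjoint sparsifiers, with $w=N_0/n$ for outer links and $w=N_j/n$ for $j$th inner links. For now, we give half of every sparsifier edge to each of its owners.

*Step 3: An exact fractional partition.* Share every other edge of $G^*$ outside $E_0$ equally among the batches for which it is allowed. By Lemmas 3 and 6, the weights given to $I$ so far route a function of norm $O(\varepsilon\beta/n)$, which vanishes on $W_I$.

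Let $(H_I,y_I)$ be the pair from the third row. Route this function in the $\Omega(1)$-rich graph $H_I$, and subtract the flow from $|I|y_I$. We obtain weights $x_I=(1+O(\varepsilon))/q$ on $H_I$ which give batch $I$ exactly the required degrees. Thus $\nu=1-\sum_Ix_I$, considered on $E_0$, satisfies $\partial\nu=0$ and $\max|\nu|=O(\varepsilon)$.

Let $\nu_I$ be the restriction of $\nu$ to the edges meeting $W_I$. Then $\partial\nu_I$ vanishes on $W_I$, and $|\partial\nu_I|\le2\theta\max|\nu|$. By Lemmas 2 and 3, it is routed by a flow $f_I=O(\theta)\max|\nu|$ on $H_I$.

Add $(\nu-\nu_I+f_I)/q$ to $x_I$. This is supported on $H_I$ and preserves degrees, and it multiplies $\max|\nu|$ by $O(\theta)$. Repeating this and passing to the limit gives $\nu=0$. The total change of $x_I$ is $O(\varepsilon/q)$, so the weights remain positive.

Now apply Lemma 7 to all weights outside the sparsifiers. Let $\psi_I$ be $\sigma$ times the resulting degree deficit of batch $I$. Then $\psi_I$ vanishes on $W_I$, $\|\psi_I\|=O(1/n)$, and $\sum_I\psi_I=0$.

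*Step 4: Correcting the groups.* Write $\sum_{I\in\Gamma}\psi_I=\partial f_\Gamma$ with $f_\Gamma=O(1/n)$. The average of the flows $f_\Gamma$ routes zero, so after subtracting it we have $\sum_\Gamma f_\Gamma=0$. For each $e\in E$, route the numbers $f_\Gamma(e)$ in the expander $\Lambda$. This gives flows $g_{\Gamma\Gamma'}=-g_{\Gamma'\Gamma}=O(1/n)$ on $G$ with $\sum_{\Gamma'}g_{\Gamma\Gamma'}=f_\Gamma$.

Let $\Sigma$ be the sparsifier of $\Gamma\Gamma'$. All groups would have the correct total degrees if $\Gamma$ received
$$r_{\Gamma\Gamma'}(v)=\tfrac12d_\Sigma(v)+\sigma(v)\,\partial g_{\Gamma\Gamma'}(v)$$
edges of $\Sigma$ at $v$. For fixed $v$, the sums $r_{\Gamma\Gamma'}+r_{\Gamma'\Gamma}$ and $\sum_{\Gamma'}r_{\Gamma\Gamma'}$ are integers. By integrality, applied to the fractional parts, $r(v)$ is the mean of a random integer vector $r'(v)$ with the same sums, whose entries differ from those of $r(v)$ by less than $1$. Choose these vectors independently and apply (S).

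The numbers $\sum_v\sigma(v)r'_{\Gamma\Gamma'}(v)$ form an integer circulation on $\Lambda$ with values at most $n^{-100}|V|$. Split it into unit cycles. Cancel each cycle by changing $r'(v)$ along it at one vertex $v$, where these vertices are distinct and separated, as in (C).

By (2), the function $\sigma(r'_{\Gamma\Gamma'}-\frac12d_\Sigma)$ now has norm $O(1/n)$. Its $\Sigma$-norm is therefore $O(\varepsilon^{-12}/N_0)\le1/2$. By integrality, $\Sigma$ has a subgraph with degrees $r'_{\Gamma\Gamma'}$. Give its edges to their owners in $\Gamma$, and the other edges of $\Sigma$ to their owners in $\Gamma'$. The updated deficits satisfy $\sum_{I\in\Gamma}\psi_I=0$ for every group, and $\|\psi_I\|=O(N_0/n)$.

*Step 5: Correcting the batches.* In each group we process $j=1,\dots,12$ in order. Suppose that the deficits of $I_1,\dots,I_{j-1}$ vanish and the others have norm $O(N_{j-1}/n)$. As the deficits sum to zero, $\psi_{I_j}$ is supported on the $j$th inner link. Its norm in the sparsifier of that link is $O(\varepsilon^{-12}N_{j-1}/N_j)\le1/2$.

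By integrality, we can give the edges of this sparsifier to their owners so that $\psi_{I_j}=0$. The other deficits then have norm $O(N_j/n)$. After twelve steps the last deficit vanishes as well. ∎

### 4.2. Levels far from the middle

Here many chains end in each step, but a constant fraction of the edges may stay unused.

**Proposition 10.** *For every $\rho>0$ there is $0<\gamma<0.001$ such that the following holds if $s>\rho n$ and $k\ge n^{1-\gamma}$. In $G$ and $G'$, let $F,F'$ be $o(1)$-thin, and let $U_c,U_c'$ ($c\in[m]$) be $o(1)$-balanced sets with the same number $u$ of vertices in each of their levels. Suppose that every vertex lies in $o(n)$ of these sets. Let $\varphi_c:B\to B'$ be bijections that map $U_c\cap B$ onto $U'_c\cap B'$.*

*Then there are sets $T_c\subseteq B\setminus U_c$ and edge-disjoint matchings, avoiding $F$ and $F'$, that cover exactly the sets $(A\setminus U_c)\cup T_c$ and $(A'\setminus U_c')\cup\varphi_c(T_c)$.*

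*Proof.* We have $m/D\le1-\rho/3$. Take $K$ from Lemma 8 for $\varepsilon=\rho/8$. Choose an integer $\beta$ and $\theta>0$ with $K/\beta+2\theta(K+1)\le\rho/8$, and put $\gamma=10^{-4}/\beta$. Let
$$\lambda'=\frac{|A|-u}{|B|-u}=(1-o(1))\lambda,\qquad M=\beta\lceil1/(\theta\lambda')\rceil=O(n^\gamma).$$
Split the colors into *blocks* of size $M$, with fewer than $M$ left over. A *type* is a $\beta$-subset of a block. Put $\alpha_0=1/\binom{M-1}{\beta-1}$.

For each $b\in B$ and each $c$, independently with probability $\lambda'$, we *activate* $c$ at both $b$ and $\varphi_c(b)$. All colors are active on $A$ and $A'$. Let $T_c$ be the set of vertices of $B\setminus U_c$ at which $c$ is active. We describe the rest of the experiment in $G$, and do the same in $G'$.

Every vertex randomly partitions its active colors in each block into types, leaving fewer than $\beta$ over. A given type appears with probability $\alpha_0$ on $A$, and with probability at least $(1-\theta)\alpha_0\lambda'$ on $B$.

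By Lemma 4(ii), each type $\tau$ has a function $p_\tau$ with level means $1$ that vanishes on $\bigcup_{c\in\tau}U_c$ and is $1+o(1)$ elsewhere, such that $p_\tau-1$ is $o(1)$-balanced. If $\tau$ appears at $v$, we put $v$ into $V_\tau$ with a probability chosen so that
$$\Pr(v\in V_\tau)=(1-2\theta)\alpha_0\,p_\tau(v)\,d(v)/D .$$
This conditional probability is at most $1-\theta/2$. The sets $V_\tau$ with $c\in\tau$ are disjoint subsets of $(A\setminus U_c)\cup T_c$. Let $V_c$ be the rest of that set.

Write $\Pr(v\in(A\setminus U_c)\cup T_c)=p_c(v)d(v)/D$. Then $p_c$ has equal level means, and $p_c-1$ is $o(1)$-balanced. So Lemma 5, with $\varepsilon=1$, applies to each $V_\tau$, and also to each $V_c$, with
$$\alpha=2\theta,\qquad p=\frac1{2\theta}\Big(p_c-(1-2\theta)\alpha_0\sum_{\tau\ni c}p_\tau\Big)\le\frac1\theta .$$
For a leftover color we use $\alpha=1$ and $p=p_c$ instead.

One such set contributes weight $(1+o(1))/(\alpha(k+1))$ to an edge $ab$ if it contains both ends, which happens with probability $\alpha^2\lambda p(a)p(b)$. Each vertex $v$ lies in $o(n)$ sets $U_c$, so $p(v)\le1+o(1)$ for all but $o(n)$ colors. Take $\beta_i=\beta$ for types and $\beta_i=1$ for colors. The expected load in Lemma 8 is then at most
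$$(1+K/\beta)\,m/D+2\theta(K+1)+o(1)\le1-\rho/6 .$$
The blocks and the leftover colors contribute independently, each at most $n^{-0.99}$. So we may assume that all loads are at most $1-\rho/7$.

It remains to correct the sizes using (S) and (C). First we achieve $|T_c|=|A|-u$. To enlarge $T_c$, add a vertex $b\notin U_c$ at which $c$ is inactive, and add $b$ and $\varphi_c(b)$ to $V_c$ and $V_c'$. To shrink $T_c$, remove a vertex $b\in V_c$ with $\varphi_c(b)\in V_c'$ in the same way. A vertex of $B\setminus U_c$ is of these two kinds with probability at least $\rho$ and $\lambda'\theta^2/4$, respectively.

Next we equalize the two sides of each $V_\tau$ by moving vertices from $V_\tau$ to the sets $V_c$ with $c\in\tau$. The two sides of each $V_c$ are then equal too. All altered vertices form a separated set, so the loads change by $o(1)$.

Lemma 8 now gives edge-disjoint $\beta$-regular graphs on the sets $V_\tau$ and perfect matchings of the sets $V_c$. By König's theorem, the graph on $V_\tau$ splits into one perfect matching for each $c\in\tau$. ∎

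## 5. Pairwise edge-disjoint SCDs

Take $\kappa$ from Proposition 9, choose constants $\kappa\gg1/s_0\gg\rho$, take $\gamma$ from Proposition 10, and put
$$k_0=\lceil n^{1-\gamma}\rceil,\qquad\eta=n^{-1.2}.$$
An SCD has $|B|-|A|=s|B|/D$ chains that end in $B=L_{k+1}$, and these chains have $s$ vertices.

### 5.1. Short chains

Two colors are *close* if their distance modulo $m$ is at most $1/\kappa$.

**Lemma 11.** *There is a family of edge-disjoint colored symmetric chains, called short chains, each with at most $s_0$ vertices, such that:*

*(i) Chains that share a vertex do not have close colors. Between any two consecutive levels, the edges used are $\kappa/2$-thin and the vertex set of each color is $o(1)$-balanced.*

*(ii) If $1\le s=n-2k-1\le s_0$, each color has exactly $s|B|/D$ chains with $s$ vertices.*

*(iii) For such $s$, each vertex of $B\cup B'$ is an end of $s$ or $s-1$ chains. The set where the second case occurs is $o(1)$-balanced, and it is empty if $s=1$.*

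*Proof.* For $s=1$, take every middle vertex as a chain. For $s\ge2$, use disjoint random edge classes, one for each $s$, of density $\kappa/(10s_0)$. We may assume that their union is $\kappa/2$-thin.

In each level $j$ from $k+1$ to $n-k-1$, choose a random subset of density $|B|/|L_j|=1-O(1/n)$, and correct its size to $|B|$ by (S) and (C). By Lemma 5 with $p=1$ and integrality, the class of $s$ contains an $s$-regular graph between any two consecutive subsets. Concatenating edges yields $s|B|$ chains, with $s$ of them through every chosen vertex.

Each chain meets $O(1)$ others. Split all chains into $O(1)$ classes of disjoint chains, with the one-vertex chains last. Class by class, give each chain a uniformly random color that is not close to the color of an earlier chain meeting it. By cyclic symmetry, the color of each chain is uniform. Every random choice affects only $O(1)$ chains.

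For $s\ge2$, we must discard about a fraction $\pi=1-m/D=\Theta(1/n)$ of the chains. Give each such chain a uniform label in $[0,1]$. Call it *marked* if its label is below $\pi+\eta$, and *eligible* if moreover it meets no other marked chain. A marked chain is eligible with probability $1-O(1/n)$. By (S), we can reach the count in (ii) for each color by discarding all eligible chains with label below $\pi-\eta$ and some further eligible chains. Every vertex loses at most one chain.

For $s=1$ we have $D=m$, and we reach the exact counts by recoloring a separated set of one-vertex chains. This is possible by (C): for any $c,c'$, with probability $\Omega(1/n)$ such a chain has color $c$ and meets no other chain of a color close to $c'$.

We may assume that each line contains at most $n^{0.6}$ vertices of any one color, and at most $n^{0.6}$ vertices of marked chains. On each level, the smoothed values of the vertex set of a color are constant up to $O(n^{-2})$. Those of the set in (iii) are $s\pi+O(\eta)$. Now apply Lemma 4(i). ∎

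### 5.2. Long chains

**Lemma 12.** *Each color has a family of $|L_{k_0}|$ disjoint symmetric chains, called long chains, that cover all levels up to $k_0$ and from $n-k_0$ on, such that:*

*(i) All long and short chains are edge-disjoint, and those of one color are vertex-disjoint.*

*(ii) For $k>k_0$, in $G_k$ and its mirror image, the edges of the long chains are $o(1)$-thin, their vertices in each color are $o(1)$-balanced, and each vertex lies on $o(n)$ long chains.*

*(iii) In each level between $n/4$ and $3n/4$, any two long chains have distance more than $60$.*

*Proof.* We build these chains from the outside inwards.

*Step 1: Up to level $k_0$.* For each color we maintain partial chains that cover the levels up to $k$ and from $n-k$ on. Each consists of two paths of equal length whose inner ends $a\in L_k$ and $a'\in L_{n-k}$ satisfy $a\subseteq a'$. We start with $(\emptyset,[n])$.

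To pass from $k$ to $k+1$, treat the colors in turn. Every $a$ has at least $n-2k-m\ge k+1$ unused upward edges to subsets of $a'$. By Hall's theorem, the lower paths can be extended disjointly. Then extend the upper paths in the same way.

The uncovered vertices of $L_{k+1}$ and $L_{n-k-1}$ must now be paired by inclusion. The inclusion graph between these levels is regular. By the spectrum of the Kneser graph [11], its normalized second singular value is $(k+1)/(n-k-1)=o(1)$. The covered subsets of a vertex of $L_{n-k-1}$ are matched to distinct $k$-subsets of it. So they form at most a fraction $(k+1)/(n-2k-1)=o(1)$ of its neighbors, and the same holds on the other side.

If Hall's condition failed, some set $X$ containing at most a $(\frac12+o(1))$-fraction of its level would send a $(1-o(1))$-fraction of its edges into a set smaller than $X$. This contradicts the expander mixing lemma.

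*Step 2: The next $t$ levels.* Put
$$r=60+\lceil130/\gamma\rceil,\qquad t=\lceil(r+3)/\gamma\rceil,\qquad g=\lceil\log^2n\rceil,\qquad\delta=n^{-\gamma}.$$
Each partial chain has a *pool* $a'\setminus a$ of at least $n-3k_0$ elements. Independently, it samples $g$ elements and $g$ sequences of $t-1$ distinct elements from its pool. A sampled element followed by a sampled sequence not containing it defines a *candidate*, which is an upward path of length $t$ from $a$.

Each upward path from $a$ occurs $O(g^2n^{-t})$ times in expectation. Hence a vertex of level $k_0+j$ lies on $O(g^2\delta^j)$ candidates of a given color in expectation. The same bound holds for an edge going up from it and candidates of all colors.

A sum of independent terms in $[0,M]$ with mean $\mu$ exceeds $6\mu+M\log^2n$ with probability $n^{-\omega(1)}$. So we may assume the following.

(a) Above level $k_0$, the candidate vertices of each color are $\sqrt\delta$-sparse. For $k>k_0$, the candidate edges in $G_k$ are $\sqrt\delta$-thin.

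(b) For each chain, at most a $\sqrt\delta$-fraction of the paths available from its pool are *blocked*. Here a candidate of another chain blocks a path if they share a vertex and have the same color, if they share an edge other than the first, or if their last vertices have distance at most $r$. Indeed, the expected blocked fraction is $O(g^2\delta+g^2n^{r+2}\delta^t)=O(g^2\delta)$, and one candidate blocks a fraction $O(1/n)$.

(c) Let $k>k_0$, and let $X$ be a level of $G_k$ below $k_0+t$. Any disjoint choice of one candidate for each chain of a color gives an $o(1)$-balanced subset $U$ of $X$.

To justify (c), let $\mu_a$ be the uniform distribution on the supersets of $a$ in $X$. Let $f_{a,v}$ route $1_v-\mu_a$ evenly along shortest paths of $G_k$. These have length at most $2t$. As $\sum_a\mu_a$ is constant, the flows $f_{a,v}$ of the chosen candidates together route $1_U$ minus its mean. It therefore suffices to bound the sum of $D|Tf_{a,v}(e)|$ over all candidates of the color. Each term is $O(1/k)$. By edge-transitivity, the expected sum is $O(g^2D|L_{k_0}|/|E|)=O(g^2\delta)$.

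Property (b) for one chain depends only on the samples of the others. Given (b), all but an $O(\sqrt\delta)$-fraction of its pool elements form an unblocked path with at least half of all sequences. So we may assume that at least $0.9g$ of its sampled elements start an unblocked candidate. We may also assume that the $m$ chains at any $a$ together sample each element at most $0.6g$ times as a first element, since the mean is at most $(\frac12+o(1))g$.

By Hall's theorem, the chains at $a$ can choose unblocked candidates with distinct first edges. Afterwards we do the same from the top, using the reduced pools.

*Step 3: The remaining levels.* The inner ends now lie in levels $k_1=k_0+t$ and $n-k_1$, at pairwise distance more than $r$. Join the two ends of each chain by a uniformly random monotone path. The expected number of chains through a vertex of level $k_1+j\le n/2$ is at most
$$\binom{k_1+j}{j}\Big/\binom{n-2k_1}{j}.$$
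This is log-convex in $j$, and exponentially small at the middle. So it is at most $n^{-63}$ for $j\ge65/\gamma$. For smaller $j$, no two chains can be within distance $60$. The upper half is symmetric.

Hence, for each chain, the probabilities of coming within distance $60$ of another chain in some level sum to $o(1)$. Near the middle, each step is uniform among at least $n/3$ edges. So by Lemma 11(i), a chain hits a short edge, or a short vertex of its own color, with probability $o(1)$.

Each of these bad events involves at most two chains, so the asymmetric local lemma avoids them all. The long chains are then separated in all levels from $k_1$ to $n-k_1$. This gives (iii), and with Lemma 4(i) it gives (ii) in these levels. In the other levels, (ii) follows from (a) and (c), and from the fact that at most $k_1$ edge-disjoint chains pass through a vertex. ∎

### 5.3. Choosing the chains that end

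**Lemma 13.** *Let $s_0<s\le\rho n$, and let $\varphi_c:B\to B'$ be bijections that pair the vertices on each long chain of color $c$. There are sets $S_c\subseteq B$ of size $s|B|/D$, avoiding the long chains of color $c$, such that:*

*(i) each $S_c$ is $\kappa/2$-balanced;*

*(ii) each vertex lies in at most four of any $1/\kappa$ consecutive sets $S_c$;*

*(iii) the function $\ell=(s-\sum_c1_{S_c})/(D-m)$ on $B$ takes values in $[0,\kappa]$ and is $\kappa$-balanced.*

*The same three statements hold for the sets $\varphi_c(S_c)$ in $B'$.*

*Proof.* Let $\kappa'$ be a sufficiently small absolute multiple of $\kappa$. Consider the bipartite multigraph with an edge $b\varphi_c(b)$ of color $c$ for all $b$ and $c$. Put $J=\lceil3\log_2n\rceil$. Give every edge the same weight $x$, a multiple of $2^{-J}$ between $(1+\eta)s/D$ and $(1+2\eta)s/D$. Attach to each vertex a *loose* half-edge of weight $s-mx\ge0$. We round the weights while keeping all vertex sums equal to $s$.

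*The rounding procedure.* There is one round for each $u=2^{-J},\dots,\frac14,\frac12$. At its start, all weights are multiples of $u$. Call an edge or half-edge *odd* if its weight is an odd multiple of $u$.

At each vertex, list the odd edges by color, followed by the odd loose half-edges, and split this list into consecutive pairs. The pairs define trails, which we orient. Now change the pairing: join the incoming member of each pair to the outgoing member of the cyclically next pair. The new trails are closed and of even length, or they end in loose half-edges.

Divide every trail with at least $n^{3/2}$ edges into segments of $\Theta(n^{3/2})$ edges. In each segment, *cut* a uniformly random edge into two loose half-edges that both keep its weight. Along each resulting piece, alternately add and subtract $u$, choosing one of the two ways at random. All weights become multiples of $2u$. The weight of an uncut edge is always $x$ rounded up or down to the current unit.

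In each round we first fix the cuts and then the signs, using the local lemma both times. A vertex sees more than $C$ cuts with probability $O(n^{-C/2})$. The dependency degree is bounded by a fixed power of $n$, so we can exclude this for an absolute constant $C$. We also apply (S) to the weights of each color on both sides. Every edge is cut with probability $O(n^{-3/2})$ per round, so the smoothed weights of each color remain $(1+O(n^{-1.4}))x$.

*Sums at a vertex.* At most four of the new pairs straddle the ends of an interval of the list. So the signs of one round change the total weight of an interval of colors by at most $4u$, and likewise the total loose weight. Hence $1/\kappa$ consecutive colors have final weight at most $x/\kappa+4<5$. The final loose weight is at most
$$s(D-m)/D+4+C(Jx+1)=O(\rho+1/s_0)(D-m).$$

*Sparseness.* Consider the rounds with $x\le u\le4x/\kappa'$. There are at least $\log_2(2/\kappa')$ of them, as $\rho$ is small. In these rounds every uncut edge has weight $0$ or $u$. The weight of any interval of colors at a vertex has changed by only $O(x\log n)$ so far, so every interval of $\log^2n$ colors contains an odd edge.

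Consequently, the colors along a trail advance cyclically by at least $1$ and at most $O(\log^2n)$ per step. A piece thus has at most $n^{0.51}$ edges of each color. Fix a color and a line, and count the uncut edges of positive weight that have this color and meet the line. By bounded differences, we may assume that each of these rounds reduces the count to at most half its value plus $n^{0.8}$. Zero weights never change, so every color ends up $\kappa'$-sparse on both sides.

*Exact sizes.* Keep the uncut edges of final weight $1$, except those that correspond to long chains. By Lemma 12(iii), this exception removes at most one edge per vertex and changes smoothed values by $O(n^{-8})$. Each color now has between $s|B|/D$ and $(1+3\eta)s|B|/D$ edges.

Mark each of them with probability $4\eta$. As $s\eta\le n^{-0.2}$, we can again ensure that (S) applies and that each vertex sees $O(1)$ marks. Delete marked edges until each color has exactly $s|B|/D$ edges, and let $S_c$ be the set of their ends in $B$.

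The smoothed values of $S_c$ and $\varphi_c(S_c)$ are $(1+O(\eta))s/D$. Hence those of $\ell$ are constant up to $O(\eta)$, and $0\le\ell\le\kappa'$. Lemma 4(i) completes the proof. ∎

### 5.4. Proof of Theorem 1

Fix the short and long chains from Lemmas 11 and 12. Let $F$ be the set of their edges, and let $U_c$ be the set of their vertices in color $c$. For each $c$, we partition the vertices outside $U_c$ into symmetric chains, working outwards and avoiding $F$.

If $n$ is even, we start with the middle vertices outside $U_c$ as one-vertex chains. If $n$ is odd, we apply Proposition 9 to the two middle levels, where $D=m$, with $Z_c=U_c\cap V$ and $\ell=0$. We start with the resulting matchings.

Now let $k>k_0$, and suppose that levels $k+1,\dots,n-k-1$ are covered in every color. Let $\varphi_c:B\to B'$ pair the vertices that lie on the same chain of color $c$. We need sets $T_c\subseteq B\setminus U_c$, together with edge-disjoint perfect matchings between $T_c$ and $A\setminus U_c$ and between $\varphi_c(T_c)$ and $A'\setminus U_c$. These extend the chains through $T_c$ at both ends, so all chains remain symmetric. We distinguish three cases.

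**(a) $1\le s\le s_0$.** Take $T_c=B\setminus U_c$ and $Z_c=U_c\cap V$.

**(b) $s_0<s\le\rho n$.** Take $S_c$ from Lemma 13, and put $T_c=B\setminus(U_c\cup S_c)$ and $Z_c=(U_c\cap V)\cup S_c$.

In these two cases we apply Proposition 9 to $G$, and in the same way to $G'$. Condition (i) holds because exactly $|B|-|A|$ chains of each color end in $B$. Let $e(b)$ be the number of chains of all colors that end in $b\in B$. Put $\ell(b)=(s-e(b))/(D-m)$, with $\ell=0$ on $A$, and $\ell=0$ everywhere if $s=1$.

A vertex of $A$ has one edge of $F$ for each set $Z_c$ containing it. A vertex $b\in B$ has $e(b)$ fewer. As $k+1=D-s$, this gives condition (iii). Condition (ii), the thinness of $F$, and the assumptions on $Z_c$ and $\ell$ follow from Lemmas 11–13.

**(c) $s>\rho n$.** Only long chains have been fixed in these levels. By Lemma 12(ii), Proposition 10 provides the sets $T_c$ and the matchings.

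After the step $k=k_0+1$, all remaining levels are covered by the long chains. Each of the $m=\lfloor n/2\rfloor+1$ colors is now an SCD, and no edge has been used twice. ∎

## 6. Open problems

- Does Conjecture S hold in all dimensions? This seems to require an explicit construction.
- Can the method be adapted to the Shearer–Kleitman conjecture? One would have to prevent two chains that share a vertex from meeting again, and our use of König's theorem gives no control over this.
- For large odd $n$, Theorem 1 and the argument of [8] give $\lfloor(n+1)/4\rfloor$ edge-disjoint cycle factors in any even number of middle levels. Are there also linearly many edge-disjoint Hamilton cycles?
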